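\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ttheta}{\tilde\theta}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Gradient regularity for degenerate equations in layered and composite media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider degenerate and singular equations $\div A(x,Du)=0$ in which $A$ is merely measurable in one direction. For $p$-growth, $1<p<\infty$, and for Orlicz growth, we show that Dini mean oscillation in the other directions implies that $u$ is locally Lipschitz and that its tangential gradient and normal flux are continuous. We deduce the Li--Vogelius theorem for the $p$-Laplacian: solutions in composite media are piecewise $C^{1,\alpha}$, uniformly in the distances between the interfaces. We also prove Lipschitz regularity and continuity of the tangential gradient and the flux when the growth itself changes from layer to layer. This covers variable exponent and double phase equations with measurable $p(x_n)$ and $a(x_n)$, without any gap condition, and gives piecewise $C^1$-regularity in the transmission problem of Acerbi and Fusco for $C^{1,1}$ interfaces.
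\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the gradient of weak solutions to
\begin{equation}\tag{$\div A$}\label{maineq}
\div A(x,Du)=0
\end{equation}
in $\Omega\subset\R^n$, $n\ge2$, when $A$ degenerates like the $p$-Laplacian and is discontinuous across a family of hypersurfaces. In general the gradient jumps where $A$ does. For horizontal layers, the quantity that can be continuous consists of the tangential gradient $D'u:=(D_1u,\dots,D_{n-1}u)$ and the normal flux:
\[
U:=(D'u,V),\qquad V:=A_n(x,Du).
\]

We first recall what is known. Writing $x=(x',x_n)$, we distinguish three implications:
\begin{align}
\tag{Lam}\label{lam} A=A(x_n,\xi)&\ \Longrightarrow\ Du\in L^\infty_\loc\text{ and }U\in C^0,\\
\tag{Dini}\label{dini} A\text{ satisfies a Dini condition in }x'&\ \Longrightarrow\ Du\in L^\infty_\loc\text{ and }U\in C^0,\\
\tag{Comp}\label{comp} A\text{ is piecewise H\"older in }x&\ \Longrightarrow\ u\text{ is piecewise }C^{1,\alpha}.
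\end{align}
In \eqref{comp} the interfaces are of class $C^{1,\beta}$, and the estimate must not depend on the distances between them. For linear equations and systems, \eqref{lam} goes back to Chipot--Kinderlehrer--Vergara Caffarelli \cite{CKV86}, \eqref{comp} to Li--Vogelius \cite{LV00} and Li--Nirenberg \cite{LN03}, and \eqref{dini} to Dong \cite{Don12}. Dong--Xu \cite{DX19} treated piecewise Dini mean oscillation; see also \cite{KS23}. Gradient bounds for non-degenerate nonlinearities of quadratic growth are due to Byun--Kim \cite{BK16,BK18} and, for systems, to Neukamm--Sch\"affner \cite{NS19}.

Less is known about the equation
\begin{equation}\tag{$\Delta_{p,a}$}\label{plap}
\div\big(a(x)|Du|^{p-2}Du\big)=0,\qquad L^{-1}\le a\le L,\quad 1<p<\infty.
\end{equation}
Kim \cite{Kim18} obtained Calder\'on--Zygmund estimates for $p$-growth nonlinearities that are measurable in one variable, by way of a gradient bound for laminates. Gradient continuity under Dini mean oscillation conditions was proved by H\"ast\"o--Lee--Ok \cite{HLO25}, Xu--Zhao \cite{XZ25} and Lee--Ok \cite{LO26}. These conditions involve all variables and force $a$ to be continuous. To our knowledge, \eqref{dini} and \eqref{comp} have been open for $p\ne2$.

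The layers may also have different growth, as in
\begin{align}
\tag{$\Delta_{p(\cdot)}$}\label{px} \div\big(|Du|^{p(x)-2}Du\big)&=0,\\
\tag{$\Delta_{\rm dp}$}\label{dp} \div\big(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du\big)&=0,\qquad 0\le a\le L.
\end{align}
The usual gradient theory requires at least $\log$-H\"older continuity of $p(\cdot)$, or H\"older continuity of $a$ together with a bound on $q/p$; see \cite{AM01,CM15,HO22,HLO25}. The recent Muckenhoupt-type conditions of \cite{ABD26,ADKO26} are weaker, and lead to boundedness, H\"older continuity or higher integrability. For an exponent that jumps between two constants across a Lipschitz surface, Acerbi--Fusco \cite{AF94} proved that solutions are H\"older continuous. We know of no gradient bound for that problem, even for a flat interface. For parabolic double phase systems whose coefficient depends only on time, gradient estimates without a gap condition were recently found by Oh \cite{Oh26}. Table~\ref{table} summarizes the situation.

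\begin{table}[ht]
\begin{tabular}{llccc}
Implication&Conclusion&linear&\eqref{plap}&\eqref{px}, \eqref{dp}\\[4pt]
\eqref{lam}&$Du\in L^\infty_\loc$&\cite{CKV86}&\cite{Kim18}&new\\
&$U\in C^0$&\cite{CKV86}&new&new\\[3pt]
\eqref{dini}&both&\cite{Don12,DX19}&new&--\\[3pt]
\eqref{comp}&piecewise $C^{1,\alpha}$&\cite{LV00,LN03}&new&--\\[6pt]
\end{tabular}
\caption{Earlier results and the cases settled here.}\label{table}
\end{table}

We use the quasi-isotropic structure of \cite{HO22,HLO25}, with a growth function that depends on $x_n$ in an arbitrary measurable way.

\begin{definition}\label{def:growth}
Let $1<p\le2\le q<\infty$ and $L\ge1$. A Carath\'eodory function $A:\Omega\times\R^n\to\R^n$ with $A(x,\cdot)\in C^1(\R^n\setminus\{0\})$ has \emph{layered growth} if there is a Carath\'eodory function $g:\R\times[0,\infty)\to[0,\infty)$ such that
\begin{itemize}
\item[(i)] $t^{1-p}g(s,t)$ is non-decreasing in $t$, $t^{1-q}g(s,t)$ is non-increasing in $t$, and $L^{-1}\le g(s,1)\le L$;
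\item[(ii)] for $\xi\ne0$ and $|e|=1$,
\[
L^{-1}\big(|A(x,\xi)|+|\xi||D_\xi A(x,\xi)|\big)\le g(x_n,|\xi|)\le L|\xi|\,D_\xi A(x,\xi)e\cdot e.
\]
\end{itemize}
If $g$ does not depend on $s$, then $A$ has \emph{Orlicz growth}.
\end{definition}

The requirement $p\le2\le q$ is no restriction, since $p$ may be decreased and $q$ increased. A \emph{weak solution} is a function $u\in W^{1,1}_\loc(\Omega)$ with $g(x_n,|Du|)|Du|\in L^1_\loc(\Omega)$ that satisfies \eqref{maineq} in the sense of distributions.

Our first result is \eqref{dini}. The partial Dini mean oscillation condition (PDMO) and its modulus $\omega$ are given in Definition~\ref{def:pdmo}. The condition allows the direction of the layers, recorded by a frame, to vary from point to point.

\begin{theorem}\label{thm:dini}
Let $A$ have Orlicz growth and satisfy {\rm(PDMO)}, and let $u$ be a weak solution to \eqref{maineq}. There are $c=c(n,p,q,L)$ and $R_0=R_0(n,p,q,L,\omega)>0$ such that
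\[
\|Du\|_{L^\infty(Q_r)}\le c\fint_{Q_{2r}}|Du|\,dx
\]
for all cubes $Q_{2r}\Subset\Omega$ with $r\le R_0$. If the standard frame is used at every point, then $U$ is continuous. If in addition $\omega(r)\le Kr^\beta$ for some $\beta\in(0,1]$, then $U\in C^{0,\alpha}_\loc(\Omega)$ with $\alpha=\alpha(n,p,q,L,\beta)>0$.
\end{theorem}

For \eqref{comp} we use the usual local description of a composite \cite{LV00,KS23}. Let $\beta\in(0,1]$, let $h_1\le\dots\le h_J$ be functions on $\R^{n-1}$ with $\|Dh_j\|_{C^{0,\beta}}\le L$, and put $h_0:=-\infty$, $h_{J+1}:=\infty$ and
\[
\Omega_j:=\{x\in Q_2:h_j(x')<x_n<h_{j+1}(x')\},\qquad Q_2=(-2,2)^n.
\]
The graphs are allowed to touch.

\begin{theorem}\label{thm:comp}
Let $A^0,\dots,A^J$ have Orlicz growth in $Q_2$ with the same $g$, and let $|A^j(x,\xi)-A^j(y,\xi)|\le L|x-y|^\beta g(|\xi|)$. If $A=A^j$ in $\Omega_j$, then every weak solution to \eqref{maineq} in $Q_2$ satisfies
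\[
\|Du\|_{L^\infty(Q_1)}+\max_j\,[Du]_{C^{0,\alpha}(\Omega_j\cap Q_1)}\le c\int_{Q_2}|Du|\,dx,
\]
where $\alpha=\alpha(n,p,q,L,\beta)>0$ and $c=c(n,p,q,L,\beta,J)$.
\end{theorem}

For layered growth we assume tangential Lipschitz continuity,
\begin{equation}\tag{TL}\label{TL}
|A(x,\xi)-A(y,\xi)|\le L|x-y|\,g(x_n,|\xi|)\quad\text{when }x_n=y_n,
\end{equation}
and that for every $\epsilon>0$ there is $\sigma=\sigma(\epsilon)\in(0,\frac12)$ with
\begin{equation}\tag{UC}\label{UC}
|D_\xi A(x,\xi)-D_\xi A(x,\eta)|\le\epsilon\,\frac{g(x_n,|\xi|)}{|\xi|}\quad\text{when }|\xi|\ge\tfrac1\sigma\text{ and }|\xi-\eta|\le\sigma|\xi|.
\end{equation}

\begin{theorem}\label{thm:layer}
Let $A$ have layered growth and satisfy \eqref{TL} and \eqref{UC}. Then every weak solution to \eqref{maineq} is locally Lipschitz, and $U$ is continuous.
\end{theorem}

Thus solutions to \eqref{px} are locally Lipschitz for every measurable $p(x_n)$ bounded away from $1$ and $\infty$. The same holds for \eqref{dp} with any bounded measurable $a(x_n)\ge0$ and any $1<p<q$. In the problem of Acerbi and Fusco, $Du$ is continuous up to a $C^{1,1}$ interface from both sides (Example~\ref{eg:px}).

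\begin{remark}
The gradient bounds fail if measurability is allowed in two variables \cite{Mey63,Zhi95}, or if the Dini condition is replaced by continuity \cite{JMV09}. Our results concern scalar equations. We use $L^2$-means, whereas $L^1$-means suffice in the linear case \cite{DX19}. In Theorem~\ref{thm:layer} we do not claim H\"older continuity of $U$.
\end{remark}

The proofs build on the scheme of H\"ast\"o, Lee and Ok \cite{HLO25}. There one averages $A$ in $x$, splices it with a simpler nonlinearity outside the relevant range of gradients, and pays for the splicing by higher integrability. The resulting comparison estimate is linear in the mean oscillation and feeds an exit time argument, which comes from Kuusi--Mingione \cite{KM14}.

Here we average only along the layers. No excess decay estimate was available for the resulting degenerate laminate, so we splice around the gradient of a one-dimensional solution, which gives a non-degenerate laminate (Lemma~\ref{lem:decay}). Smallness of the excess comes from DiBenedetto's alternative \cite{DiB83}, applied to the tangential derivatives only. As in \cite{DX19,XZ25}, we prove a priori estimates and then approximate.

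Theorem~\ref{thm:layer} needs more, because at gradient size $M$ the layers have a contrast of order $M^{q-p}$. The main observation is Lemma~\ref{lem:linear}(2): in long thin columns, small perturbations of a linear laminate have a decay exponent that is independent of the contrast. All losses are then powers of $M$. For $D'u$ they are offset by high integrability, a strategy used by De Filippis--Mingione \cite{DM25}. For $V$ they are offset by the John--Nirenberg inequality, which makes the splicing error exponentially small (Lemma~\ref{lem:flux}).

\section{Preliminaries and notation}

We write $Q_r(x)=Q_r'(x')\times(x_n-r,x_n+r)$ for the open cube with centre $x$ and side $2r$. In the proofs, an omitted centre is the origin. The mean of $W$ over $Q$ is $(W)_Q$, and
\[
E(W,Q):=\Big(\fint_Q|W-(W)_Q|^2\,dx\Big)^{1/2},\qquad E(W,r):=E(W,Q_r).
\]
A \emph{laminate} is a nonlinearity that is independent of $x'$. Constants in $\lesssim$ and $\approx$ depend on $n,p,q,L$ unless stated otherwise.

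We use the De Giorgi--Nash--Moser theory, Gehring's lemma, the John--Nirenberg inequality and Campanato's theorem in their standard forms \cite{Giu03}. We also use the absorption lemma \cite[Lemma~6.1]{Giu03}: if $f\ge0$ is bounded and $b>0$, then
\begin{equation}\label{absorb}
f(s)\le\tfrac12f(t)+K(t-s)^{-b}\ \text{ for }\tfrac12\le s<t\le\tfrac34\quad\Longrightarrow\quad f(\tfrac12)\le c(b)K.
\end{equation}

Let $A$ have layered growth. Set $\mu(s,t):=g(s,t)/t$ and $\phi(s,t):=\int_0^tg(s,\tau)\,d\tau\approx tg(s,t)$. The variable $s=x_n$ is usually suppressed. We have
\[
\min\{t^{p-1},t^{q-1}\}\lesssim g(t)\lesssim\max\{t^{p-1},t^{q-1}\}.
\]
Young's inequality $g(t_1)t_2\le\epsilon\phi(t_1)+c_\epsilon\phi(t_2)$ holds, also with $\epsilon$ and $c_\epsilon$ interchanged. Integrating (ii) along segments gives, as usual (cf.\ \cite{DE08}),
\begin{equation}\label{mono}
\begin{split}
(A(x,\xi)-A(x,\eta))\cdot(\xi-\eta)&\gtrsim\mu(|\xi|+|\eta|)|\xi-\eta|^2,\\
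|A(x,\xi)-A(x,\eta)|&\lesssim\mu(|\xi|+|\eta|)|\xi-\eta|.
\end{split}
\end{equation}
Splitting the scalar product into tangential and normal parts, we obtain
\begin{equation}\label{inverse}
|\xi-\eta|\lesssim|\xi'-\eta'|+\frac{|A_n(x,\xi)-A_n(x,\eta)|}{\mu(|\xi|+|\eta|)}.
\end{equation}
The case $\eta=0$ shows that, for a small $c_0>0$,
\begin{equation}\label{vertical}
|A_n(x,\xi)|\approx g(|\xi|)\quad\text{when }|\xi'|\le c_0|\xi|.
\end{equation}
The map $T_x\xi:=(\xi',A_n(x,\xi))$ is a bijection of $\R^n$, since $A_n$ increases strictly from $-\infty$ to $\infty$ in $\xi_n$. By \eqref{mono}, \eqref{inverse} and $p\le2\le q$,
\begin{equation}\label{biholder}
|\xi-\eta|^{q-1}\lesssim|T_x\xi-T_x\eta|\lesssim|\xi-\eta|^{p-1}\quad\text{when }|\xi|,|\eta|\le\Lambda,
\end{equation}
with constants that also depend on $\Lambda$.

We often replace $u$ by $u(x_0+rx)/(\Lambda r)$ and $A$ by $A(x_0+rx,\Lambda\xi)$, where $r\le1$. For $\Lambda=1$ this preserves Definition~\ref{def:growth}, \eqref{TL} and \eqref{UC}. For $\Lambda>1$ it changes $L$ by a factor depending on $\Lambda$. In the case of Orlicz growth we also divide $A$ by $g(\Lambda)$. Then $p,q,L$ are unchanged for every $\Lambda>0$, and the new growth function satisfies $g(1)=1$.

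We call $A$ \emph{regular} if it is $C^\infty$ and, for some $K$,
\[
K^{-1}(1+t)^{q-2}\le\mu(s,t)\le K(1+t)^{q-2},\qquad|D_xA(x,\xi)|\le K(1+|\xi|)^{q-1}.
\]
Weak solutions are then smooth in the interior \cite[Chapter~4]{LU68}. This $K$ never enters our estimates. For such a solution we write
\[
g_u:=g(x_n,|Du|),\qquad\mu_u:=\mu(x_n,|Du|),\qquad\Phi:=g_u|Du|,\qquad\text{so that }g_u^2=\mu_u\Phi.
\]
If \eqref{TL} holds and $k<n$, then
\begin{equation}\label{diff}
\div D_k[A(x,Du)]=0,\qquad D_k[A(x,Du)]=D_\xi A(x,Du)DD_ku+f_k,\qquad|f_k|\le Lg_u.
\end{equation}
Since $D_nV=-\sum_{k<n}D_k[A_k(x,Du)]$, it follows that
\begin{equation}\label{DV}
|DV|\lesssim\mu_u|DD'u|+g_u.
\end{equation}
Testing \eqref{diff} with $\psi^2D_ku$, where $\psi$ is Lipschitz with compact support, gives
\begin{equation}\label{cacc}
\int\mu_u|DD'u|^2\psi^2\,dx\lesssim\int\mu_u|D'u|^2|D\psi|^2\,dx+\int\Phi\psi^2\,dx.
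\end{equation}
For laminates $f_k=0$, and the last terms in \eqref{DV} and \eqref{cacc} are absent.

\section{Partial mean oscillation conditions}

A \emph{frame} is an orthonormal coordinate system. Orlicz growth does not depend on the frame. For general layered growth we use only the standard frame.

\begin{definition}\label{def:pdmo}
Given a frame and a cube $Q=Q_r(x)\subset\Omega$ in it, let
\[
\bar A_Q(t,\xi):=\fint_{Q_r'(x')}A(y',t,\xi)\,dy',\qquad
\ttheta(y,Q):=\sup_{\xi\ne0}\frac{|A(y,\xi)-\bar A_Q(y_n,\xi)|}{g(y_n,|\xi|)},
\]
\[
\theta(x,r):=\Big(\fint_Q\ttheta(y,Q)^2\,dy\Big)^{1/2},\qquad\Theta(x,r):=\int_0^r\theta(x,\rho)\,\frac{d\rho}\rho.
\]
A nonlinearity with Orlicz growth satisfies (PDMO) if there is $\omega$ with $\int_0^1\omega(r)\frac{dr}r<\infty$ such that every $x\in\Omega$ has a frame in which $\theta(x,r)\le\omega(r)$ whenever $r\le1$ and $Q_r(x)\subset\Omega$.
\end{definition}

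The quantities $\theta(x,\cdot)$ and $\Theta(x,\cdot)$ always refer to the frame of $x$. Note that $\ttheta\le2L$. The laminate $\bar A_Q$ has the same growth function as $A$ and inherits \eqref{UC}. It is regular if $A$ is regular and $Q\Subset\Omega$.

By Jensen's inequality, every laminate $B$ satisfies
\begin{equation}\label{best}
\theta(x,r)^2\le4\fint_{Q_r(x)}\sup_{\xi\ne0}\frac{|A(y,\xi)-B(y_n,\xi)|^2}{g(y_n,|\xi|)^2}\,dy.
\end{equation}
Hence $\theta(x,r)\lesssim\theta(x,\rho)$ for $r\le\rho\le2r$. Integrating in $\rho$, we get
\begin{equation}\label{sum}
\sum_{j=0}^\infty\theta(x,\delta^jr)\lesssim\Theta(x,2r)\quad\text{for }0<\delta\le\tfrac12.
\end{equation}

The next lemma reduces the theorems to a priori estimates.

\begin{lemma}\label{lem:approx}
Let $A$ have layered growth, let $u$ be a weak solution, and let $Q\Subset\Omega$ be a cube. There are regular nonlinearities $A^{(i)}$, corresponding solutions $u_i$ in $Q$, and $\tau_i\to0$ with the following properties.
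\begin{enumerate}
\item The $A^{(i)}$ have layered growth with $p,q$ and a constant $c(n,p,q,L)$. They inherit Orlicz growth, \eqref{TL} and \eqref{UC}, uniformly in $i$.
\item $Du_i\to Du$ in $L^1(Q)$ and a.e., $A^{(i)}(x,Du_i)\to A(x,Du)$ a.e., and the energies $\int_Q\phi^{(i)}(|Du_i|)\,dx$ are bounded.
\item Under {\rm(PDMO)}, $\Theta^{(i)}(x,r)\lesssim\int_0^{r+4\tau_i}\omega(\rho)\frac{d\rho}\rho$ for $Q_r(x)\subset Q$ and $r\le\frac12$. If $\omega(\rho)\le K\rho^\beta$ with $\beta\le1$, then $\theta^{(i)}(x,r)\lesssim Kr^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We find Lipschitz functions $f_i$ with $\int_Q\phi(|Df_i-Du|)\,dx\to0$. Take a cube $\hat Q$ with $Q\Subset\hat Q\Subset\Omega$, and mollify $u$ in $x'$ only. On almost every horizontal slice the gradients converge in the Orlicz space of $\phi(x_n,\cdot)$. By Jensen's inequality and dominated convergence in $x_n$, it suffices to approximate one such mollification $f$.

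Let $k(t):=\fint_{\hat Q'}|D_nu(y',t)|\,dy'$. Then $\phi(t,k(t))$ is integrable and $|D_nf|+|D'D_nf|\le Ck(x_n)$. For a suitable $t_0$, the functions
\[
f^l(x):=f(x',t_0)+\int_{t_0}^{x_n}D_nf(x',t)\chi_{\{k\le l\}}(t)\,dt
\]
are Lipschitz. As $l\to\infty$, $D'f^l\to D'f$ uniformly, and $|D_nf^l-D_nf|\le Ck\chi_{\{k>l\}}$. This proves the claim.

\emph{Step 2.} Let $Y(\xi):=(1+|\xi|^2)^{(q-2)/2}\xi$, and choose $\epsilon_i\in(0,1)$ with $\epsilon_i(1+\|Df_i\|_\infty)^q\to0$. Let $v_i\in f_i+W_0^{1,q}(Q)$ be the solution for the nonlinearity $A+\epsilon_iY$. Testing with $v_i-f_i$ shows that $\int_Q\phi(|Dv_i|)\,dx$ is bounded. This test function is also admissible for $u$, because $A(\cdot,Du)\in L^{q'}(Q)$. Since $Y$ is monotone,
\begin{multline*}
\int_Q\mu(|Dv_i|+|Df_i|)|Dv_i-Df_i|^2\,dx\\
\lesssim\int_Q\big(|A(x,Du)-A(x,Df_i)|+\epsilon_i|Y(Df_i)|\big)|Dv_i-Df_i|\,dx.
\end{multline*}
For $\kappa\in(0,1)$, by distinguishing whether or not $|\xi-\eta|\le\kappa(|\xi|+|\eta|)$, we see that
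\begin{align*}
|A(x,\xi)-A(x,\eta)|&\lesssim\kappa g(|\xi|+|\eta|)+c_\kappa g(|\xi-\eta|),\\
\phi(|\xi-\eta|)&\lesssim\kappa\phi(|\xi|+|\eta|)+c_\kappa\mu(|\xi|+|\eta|)|\xi-\eta|^2.
\end{align*}
By the first inequality and Young's inequality, the integrals above tend to zero. By the second, $Dv_i\to Du$ in $L^1(Q)$.

\emph{Step 3.} With a standard mollifier $\varrho$ supported in the unit ball, set
\[
\mathcal R_\tau F(x,\xi):=\iint\big[F(x-\tau y,\xi-\tau\zeta)-F(x-\tau y,-\tau\zeta)\big]\varrho(y)\varrho(\zeta)\,d\zeta\,dy.
\]
Since $\int\mu(|\xi-\tau\zeta|)\varrho(\zeta)\,d\zeta\approx\mu(|\xi|+\tau)$, the nonlinearity $A^{(i)}:=\mathcal R_\tau A+\epsilon_iY$ is regular, with growth function
\[
g^{(i)}(s,t):=t\int\mu(s-\tau y_n,t+\tau)\varrho(y)\,dy+\epsilon_it(1+t)^{q-2}.
\]
This function satisfies (i) because $p\le2\le q$. Next,
\begin{equation}\label{moll}
|F(\xi)|\le g(|\xi|)\ \text{ for all }\xi\quad\Longrightarrow\quad\Big|\int[F(\xi-\tau\zeta)-F(-\tau\zeta)]\varrho(\zeta)\,d\zeta\Big|\lesssim|\xi|\mu(|\xi|+\tau).
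\end{equation}
For $|\xi|\ge\tau$ this is immediate, and for $|\xi|<\tau$ one differentiates the kernel. So \eqref{TL} is inherited. Condition \eqref{UC} holds for $Y$, and it passes to $\mathcal R_\tau A$ with $c\epsilon$ and $\sigma/2$. This proves (1).

By Lebesgue's theorem and equicontinuity in $\xi$, $\mathcal R_\tau A(x,\cdot)\to A(x,\cdot)$ locally uniformly for a.e.\ $x$. Let $u_i\in f_i+W^{1,q}_0(Q)$ be the solution for $A^{(i)}$. Then
\[
\epsilon_i\|Du_i-Dv_i\|_{L^q}^{q-1}\lesssim\|\mathcal R_\tau A(\cdot,Dv_i)-A(\cdot,Dv_i)\|_{L^{q'}}\to0\quad\text{as }\tau\to0.
\]
Moreover, $\int_Q\phi^{(i)}(|Du_i|)\,dx\lesssim\int_Q\phi^{(i)}(|Df_i|)\,dx$, and the limit of the right-hand side as $\tau\to0$ is bounded in $i$. Choosing $\tau=\tau_i$ small and passing to a subsequence, we obtain (2).

For (3), apply \eqref{moll} to $A-B$, where $B$ is the average of $A$ in a larger cube, and note that $\mathcal R_\tau B+\epsilon_iY$ is a laminate. If $r\ge\tau$, take $B=\bar A_{Q_{r+\tau}(x)}$. Then \eqref{best} gives $\theta^{(i)}(x,r)\lesssim\theta(x,r+\tau)$. If $r<\tau$, take $B=\bar A_{Q_{2\tau}(x)}$. Then $|D_x\mathcal R_\tau(A-B)|\lesssim\tau^{-1}\theta(x,2\tau)g^{(i)}$ in $Q_\tau(x)$, so $\theta^{(i)}(x,r)\lesssim\frac r\tau\theta(x,2\tau)$. These two bounds and \eqref{sum} imply (3).
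\end{proof}

\section{Examples}

\begin{example}[Coefficients]
Let $A(x,\xi)=(M(x)\xi\cdot\xi)^{(s-2)/2}M(x)\xi$, where $1<s<\infty$ and $M$ is symmetric, bounded and uniformly positive definite. By \eqref{best},
\[
\theta(x,r)^2\lesssim\fint_{Q_r(x)}\Big|M(y)-\fint_{Q'_r(x')}M(z',y_n)\,dz'\Big|^2dy.
\]
So Theorem~\ref{thm:dini} needs no regularity of $M$ in $x_n$. It also applies, after flattening, when $M$ is Dini continuous on each side of a $C^{1,\mathrm{Dini}}$ graph. By \eqref{biholder}, $Du$ is then continuous up to the graph from both sides.
\end{example}

The next computation is essentially that of \cite[Section~5]{LV00}.

\begin{example}[Composite media]\label{eg:comp}
In the setting of Theorem~\ref{thm:comp}, (PDMO) holds with $\omega(r)=c\sqrt J\,r^{\beta/(2+2\beta)}$. Indeed, for $i<j$ the function $f:=h_j-h_i$ is non-negative. Taylor's formula gives $0\le f-t|Df|+2Lt^{1+\beta}$ for all $t>0$, and so
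\begin{equation}\label{slopes}
|Dh_i-Dh_j|\lesssim|h_i-h_j|^{\beta/(1+\beta)}.
\end{equation}
Given $x$, let $i=i(x)$ minimize $|x_n-h_i(x')|$. Let $e(x)$ be the upward unit normal to the graph of $h_i$ above $x'$, and take a frame whose last axis is $e(x)$. In the original coordinates, put
\[
\ell_j(y'):=h_j(x')+Dh_i(x')\cdot(y'-x'),\qquad B(y,\xi):=A^j(x,\xi)\ \text{ for }\ell_j(y')<y_n<\ell_{j+1}(y').
\]
Then $B$ is a laminate in the frame of $x$. If $|x_n-h_j(x')|>Cr$ with $C$ large, then $Q_r(x)$ lies on the same side of the graphs of $h_j$ and $\ell_j$. Otherwise \eqref{slopes} gives $|h_j-\ell_j|\lesssim r^{1+\beta/(1+\beta)}$ on $Q_r(x)$. Therefore $|A-B|\lesssim r^\beta g$ in $Q_r(x)$, outside a set of measure $cJr^{n+\beta/(1+\beta)}$. The claim follows from \eqref{best}.
\end{example}

\begin{example}[Variable exponent and double phase]\label{eg:px}
Let $p_1,p_2:\R\to[p,q]$ and $a:\R\to[0,L]$ be Borel functions, let $\psi\in C^{1,1}(\Omega)$ with $D\psi\ne0$, and let
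\[
A(x,\xi)=|\xi|^{p_1(\psi(x))-2}\xi+a(\psi(x))|\xi|^{p_2(\psi(x))-2}\xi.
\]
Locally there is a $C^{1,1}$ diffeomorphism $y=\Psi(x)$ with $y_n=\psi(x)$. In the new variables the nonlinearity is $|\det M|^{-1}MA(\Psi^{-1}(y),M^T\xi)$, where $M=D\Psi\circ\Psi^{-1}$ is Lipschitz. It has layered growth with $g(s,t)=t^{p_1(s)-1}+a(s)t^{p_2(s)-1}$ and satisfies \eqref{TL}. It satisfies \eqref{UC} since its second $\xi$-derivatives are bounded by $cg/|\xi|^2$.

By Theorem~\ref{thm:layer}, solutions are locally Lipschitz. If $a=0$ and $p_1$ is constant on each side of $0$, we obtain the problem of \cite{AF94}. In that case \eqref{biholder} shows that $Du$ is continuous up to $\{\psi=0\}$ from both sides.
\end{example}

\section{Comparison estimates}

\subsection{Non-degenerate laminates}
Part (1) of the next lemma is essentially known, cf.\ \cite{BK16}. The point of part (2) is that neither $\epsilon_*$ nor the decay exponent depends on $K$.

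\begin{lemma}\label{lem:linear}
Let $K\ge1$, and let $B(t,\xi)$ be measurable in $t$, with $B(\cdot,0)$ bounded and
\[
(B(t,\xi)-B(t,\eta))\cdot(\xi-\eta)\ge K^{-1}|\xi-\eta|^2,\qquad|B(t,\xi)-B(t,\eta)|\le K|\xi-\eta|.
\]
Let $v\in W^{1,2}(Q_1)$ solve $\div B(x_n,Dv)=0$, let $W:=(D'v,B_n(x_n,Dv))$, and let $0<\delta\le1$.
\begin{enumerate}
\item We have $E(W,\delta)\le c\delta^\alpha E(W,1)$, where $c$ and $\alpha>0$ depend on $n$ and $K$.
\item There is $\epsilon_*=\epsilon_*(n,L)\in(0,\frac1{2L})$ with the following property. Let $\mu_0(t)\in[K^{-1},K]$ and the matrices $a_0(t)$ be measurable, with $|a_0|\le L\mu_0$ and $a_0\xi\cdot\xi\ge L^{-1}\mu_0|\xi|^2$. If $\xi\mapsto B(t,\xi)-a_0(t)\xi$ is $\epsilon_*\mu_0(t)$-Lipschitz, then
\[
E(W,\delta)\le c(n,L)K^2\delta^{1/4}E(W,1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\delta\le\frac14$. Let $k<n$, $w:=D_kv-(D_kv)_{Q_1}$ and $F:=D_k[B(x_n,Dv)]$. Difference quotients show that $Dw,F\in L^2_\loc$ and
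\[
\div F=0,\qquad F\cdot Dw\ge K^{-1}|Dw|^2,\qquad|F|\le K|Dw|.
\]
As in \eqref{DV}, $|DW|\le c(n)K|DD'v|$. By Poincar\'e's inequality it therefore suffices to estimate $\delta^2\fint_{Q_\delta}|Dw|^2\,dx$. Caccioppoli's inequality and De Giorgi's theorem bound it by $c\delta^{2\alpha}\int_{Q_1}w^2\,dx$, which proves (1).

In (2) we also have $|F-a_0Dw|\le\epsilon_*\mu_0|Dw|$. All constants below depend only on $n$ and $L$. For $r\le\frac14$ consider the columns and energies
\[
Z_r:=Q_r'\times(-\tfrac14-r,\tfrac14+r),\qquad I(r):=\int_{Z_r}\mu_0|Dw|^2\,dx.
\]
Let $z\in w+W_0^{1,2}(Z_r)$ solve $\div(a_0Dz)=0$. Then $\int_{Z_r}\mu_0|Dw-Dz|^2\,dx\le L^2\epsilon_*^2I(r)$. All tangential derivatives of $z$ solve the same equation as $z$. Repeated use of Caccioppoli's inequality with the weight $\mu_0$ gives
\[
r^{2i}\int_{Z_{r/2}}\mu_0|(D')^iDz|^2\,dx\le c\int_{Z_r}\mu_0|Dz|^2\,dx\le cI(r),\qquad i=0,\dots,n.
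\]
Apply the embedding $W^{n,2}(Q'_{r/2})\subset L^\infty$ to $Dz(\cdot,t)$ and integrate against $\mu_0(t)\,dt$. This yields $\int_{Z_\rho}\mu_0|Dz|^2\,dx\le c(\rho/r)^{n-1}I(r)$ for $\rho\le r/2$. Hence
\[
I(\kappa r)\le c_1(\kappa^{n-1}+\epsilon_*^2)I(r)\quad\text{for }\kappa\le\tfrac12.
\]
Fix $\kappa$ with $2c_1\kappa^{1/2}\le1$, and then $\epsilon_*$ with $\epsilon_*^2\le\kappa^{n-1}$. Iteration and Caccioppoli's inequality for $w$ give
\[
I(\delta)\le c\delta^{n-3/2}I(\tfrac14)\le c\delta^{n-3/2}\int_{Q_1}\mu_0w^2\,dx.
\]
Since $Q_\delta\subset Z_\delta$, we conclude that $\delta^2\fint_{Q_\delta}|Dw|^2\,dx\le cK^2\delta^{1/2}\int_{Q_1}w^2\,dx$.
\end{proof}

\subsection{Splicing and exit times}
In this subsection $A$ has layered growth and $u$ is a weak solution with $|Du|\le1$ in $Q_1$. It is essential that the next estimate is linear in $\theta$.

\begin{lemma}\label{lem:decay}
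For $\epsilon\in(0,1)$ there are $\delta\in(0,\frac14)$ and $\nu_0,C_0>0$, depending on $n,p,q,L,\epsilon$, such that $|(U)_{Q_1}|\ge\epsilon$ and $E(U,1)\le\nu_0$ imply
\[
E(U,\delta)\le\tfrac12E(U,1)+C_0\theta(0,1).
\]
\end{lemma}

\begin{proof}
Constants may depend on $\epsilon$. Write $E=E(U,1)$, and let $\bar A$, $\ttheta$ and $\theta$ refer to $Q_1$. Define $P(t)\in\R^n$ by
\[
\big(P(t)',\bar A_n(t,P(t))\big)=(U)_{Q_1}.
\]
By \eqref{inverse} and \eqref{biholder}, $2d\le|P|\lesssim1$ for some constant $d\approx1$. Since $P'$ and $\bar A_n(t,P)$ are constant, $P(x_n)$ is the gradient of a function $\ell$, and $\bar A(x_n,P)$ is divergence free.

Let $z:=u-\ell$ and $F:=A(x,Du)-\bar A(x_n,P)$. Since $\mu(|Du|+|P|)\approx1$, \eqref{mono} and \eqref{inverse} give
\[
\div F=0,\qquad|Dz|^2\lesssim F\cdot Dz+c\ttheta^2,\qquad|F|\lesssim|Dz|+\ttheta,\qquad|Dz|\lesssim|U-(U)_{Q_1}|+\ttheta.
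\]
The Caccioppoli and Sobolev--Poincar\'e inequalities and Gehring's lemma provide $s>0$ with
\[
\int_{Q_{1/2}}|Dz|^{2+2s}\,dx\lesssim\Big(\int_{Q_1}|Dz|^2\,dx\Big)^{1+s}+\int_{Q_1}\ttheta^{2+2s}\,dx\lesssim E^{2+2s}+\theta^2,
\]
where we used that $\ttheta$ is bounded. So $S:=Q_{1/2}\cap\{|Dz|>d\}$ satisfies $|S|\lesssim E^{2+2s}+\theta^2$.

Let $\Pi_t$ be the nearest point projection onto the closed ball with centre $P(t)$ and radius $d$, and set
\[
B(t,\xi):=\bar A(t,\Pi_t\xi)+\Lambda(\xi-\Pi_t\xi).
\]
Write $\xi-\eta=\zeta_1+\zeta_2$ with $\zeta_1:=\Pi_t\xi-\Pi_t\eta$. Then $\zeta_1\cdot\zeta_2\ge0$, so
\[
(B(t,\xi)-B(t,\eta))\cdot(\xi-\eta)\ge c^{-1}|\zeta_1|^2-c|\zeta_1||\zeta_2|+\Lambda|\zeta_2|^2.
\]
Thus, for a large constant $\Lambda$, Lemma~\ref{lem:linear}(1) applies to $B$ with $K\approx1$. Moreover, $|B(x_n,Du)-A(x,Du)|\lesssim\chi_S+\ttheta$ in $Q_{1/2}$.

Let $v\in u+W^{1,2}_0(Q_{1/2})$ solve $\div B(x_n,Dv)=0$, and let $W$ be as in Lemma~\ref{lem:linear}. Testing both equations with $u-v$, we find that
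\[
\|Du-Dv\|_{L^2(Q_{1/2})}+\|U-W\|_{L^2(Q_{1/2})}\lesssim E^{1+s}+\theta.
\]
Therefore $E(U,\delta)\lesssim\delta^\alpha E+\delta^{-n/2}(E^{1+s}+\theta)$. We choose first $\delta$ and then $\nu_0$.
\end{proof}

\begin{lemma}\label{lem:exit}
For $\epsilon\in(0,1)$ there is $\nu=\nu(n,p,q,L,\epsilon)\in(0,\epsilon)$ with the following property. Suppose that $U$ is continuous, $\rho_0\le\frac12$, and
\begin{equation}\label{small}
\Theta(0,1)\le\nu\qquad\text{and}\qquad E(U,\rho)\le\nu\ \text{ for all }\rho\le\rho_0.
\end{equation}
Then $|U(0)-(U)_{Q_\rho}|\le5\epsilon$ for all $\rho\le\rho_0$. If also $|(U)_{Q_{\rho_0}}|\ge2\epsilon$, then
\[
E(U,\delta^{j+1}\rho_0)\le\tfrac12E(U,\delta^j\rho_0)+C_0\theta(0,\delta^j\rho_0)\quad\text{for all }j\ge0,
\]
with $\delta$ and $C_0$ from Lemma~\ref{lem:decay}.
\end{lemma}

\begin{proof}
Let $\nu\le\nu_0$, $U_j:=(U)_{Q_{\delta^j\rho}}$ and $E_j:=E(U,\delta^j\rho)$. For small $\nu$ we have $|U_{j+1}-U_j|\le\delta^{-n/2}E_j\le\epsilon$. If $|U_j|\ge\epsilon$ for $i\le j<k$, then Lemma~\ref{lem:decay} and \eqref{sum} give
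\[
\sum_{j=i}^kE_j\le2E_i+2C_0\sum_{j\ge0}\theta(0,\delta^j\rho)\le c(\epsilon)\nu.
\]
For small $\nu$ it follows that $|U_k-U_i|\le\epsilon$.

Now fix $k$. If $|U_j|\ge\epsilon$ for all $j<k$, then $|U_k-U_0|\le\epsilon$. Otherwise let $i$ and $i'$ be the first and the last index $j<k$ with $|U_j|<\epsilon$. Then $|U_0|\le|U_i|+\epsilon<2\epsilon$ and $|U_k|\le|U_{i'+1}|+\epsilon\le3\epsilon$. In both cases $|U_k-U_0|\le5\epsilon$, and we let $k\to\infty$. If $|U_0|\ge2\epsilon$, the second case never occurs, so Lemma~\ref{lem:decay} applies at every step.
\end{proof}

\section{Lipschitz estimates}

In this section $A$ is regular and $u$ is a solution in $Q_1$.

\subsection{Laminates}

\begin{lemma}\label{lem:vmo}
Let $A$ be a laminate with layered growth, and let $|Du|\le1$ in $Q_1$. For $\nu>0$ there is $\rho_0=\rho_0(n,p,q,L,\nu)\in(0,\frac12]$ such that $E(U,\rho)\le\nu$ for all $\rho\le\rho_0$.
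\end{lemma}

\begin{proof}
Let $m\in(0,1)$ and $w:=\pm D_ku$ with $k<n$. We claim that there is $r_1=r_1(m)>0$ such that
\begin{equation}\label{alt}
w\ge\tfrac m2\ \text{ in }Q_{r_1}\qquad\text{or}\qquad w\le2m\ \text{ in }Q_{r_1}.
\end{equation}
Note that $\mu_u\approx1$ on $\{w\ge\frac m2\}$, with constants depending on $m$.

Test \eqref{diff} with $(\kappa-w)_+\eta^2$, where $\kappa\in(0,1)$, and integrate by parts in $x_k$ in the term containing $D\eta^2$. This gives
\[
\int_{\{w<\kappa\}}\mu_u|Dw|^2\eta^2\,dx\lesssim\int_{\{w<\kappa\}}g_u\big(|Dw|\eta|D\eta|+|D^2(\eta^2)|\big)\,dx.
\]
Since $g_u^2=\mu_u\Phi\lesssim\mu_u$, the left-hand side is at most $c\int_{\{w<\kappa\}}(|D\eta|^2+|D^2(\eta^2)|)\,dx$. Fix $r\le\frac12$ and put
\[
\kappa_i:=\tfrac m2(1+2^{-i}),\qquad \varrho_i:=\tfrac r2(1+2^{-i}),\qquad y_i:=|\{w<\kappa_i\}\cap Q_{\varrho_i}|/|Q_r|.
\]
Let $\eta$ be a cut-off function between $Q_{\varrho_{i+1}}$ and $Q_{\varrho_i}$. We apply the inequality $\int f^2\lesssim|\{f\ne0\}|^{2/n}\int|Df|^2$ to $f:=\eta\min\{(\kappa_i-w)_+,\kappa_i-\kappa_{i+1}\}$. The truncation has non-zero gradient only where $w>\frac m2$, so $y_{i+1}\le c(m)16^iy_i^{1+2/n}$. Hence there is $\gamma=\gamma(m)>0$ such that $y_0\le\gamma$ implies $w\ge\frac m2$ in $Q_{r/2}$.

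On the other hand, $(w-m)_+$ is a subsolution of a linear equation whose ellipticity constants depend only on $m$ and the data. If $y_0>\gamma$, the weak Harnack inequality gives
\[
\sup_{Q_r}(w-m)_+\le(1-c(m))\sup_{Q_{2r}}(w-m)_+
\]
with $c(m)\in(0,1)$. Use these two cases for $r=2^{-1},\dots,2^{-l}$, where $(1-c(m))^l\le m$. This proves \eqref{alt} with $r_1=2^{-l-1}$.

Suppose that the second option in \eqref{alt} holds for all $k<n$ and both signs. Then $\mu_u|D'u|^2\lesssim|D'u|^p\lesssim m^p$ in $Q_{r_1}$. By \eqref{cacc}, $\rho^2\fint_{Q_\rho}\mu_u|DD'u|^2\,dx\lesssim m^p$ for $\rho\le r_1/2$. On $\{|V|>\frac\nu4\}$ we have $\mu_u\le c(\nu)$. So \eqref{DV} and Poincar\'e's inequality for $(|V|-\frac\nu4)_+\operatorname{sign}V$ give
\[
E(U,\rho)\le cm+\tfrac\nu4+c(\nu)m^{p/2}.
\]
We fix $m$ so that this is at most $\nu$.

Otherwise $\frac m2\le|Du|\le1$ in $Q_{r_1}$. Then \eqref{diff} is uniformly elliptic there, and the proof of Lemma~\ref{lem:linear}(1) gives $E(U,\rho)\le c(m)(\rho/r_1)^{\alpha(m)}$. This is at most $\nu$ for small $\rho$.
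\end{proof}

\begin{proposition}\label{prop:lam}
If $A$ is a laminate with Orlicz growth, then $\sup_{Q_{1/2}}|Du|\lesssim\int_{Q_1}|Du|\,dx$.
\end{proposition}

\begin{proof}
Suppose first that $|Du|\le1$ in $Q_1$. Lemmas~\ref{lem:vmo} and \ref{lem:exit} and \eqref{biholder} give, for every $\epsilon\in(0,1)$,
\[
|Du(0)|^{q-1}\lesssim|U(0)|\le5\epsilon+c(\epsilon)\Big(\fint_{Q_1}|Du|\,dx\Big)^{p-1}.
\]
Thus $|Du(0)|\le\frac12$ if the mean of $|Du|$ is below a fixed constant. In all cases, therefore, $|Du(0)|\le\frac12+c\fint_{Q_1}|Du|\,dx$.

In general, let $f(t):=\sup_{Q_t}|Du|$ and $\frac12\le s<t\le\frac34$. Apply the last inequality to $u/f(t)$ in $Q_{(t-s)/\sqrt n}(x)$, for $x\in Q_s$. We obtain
\[
f(s)\le\tfrac12f(t)+c(t-s)^{-n}\int_{Q_1}|Du|\,dx,
\]
and \eqref{absorb} completes the proof.
\end{proof}

\subsection{Layers with different growth}
We now assume layered growth, \eqref{TL} and \eqref{UC}. The normalization of the gradient used in the last proof is no longer available. We first bound $u$ and $D'u$.

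\begin{lemma}\label{lem:tang}
Let $(u)_{Q_1}=0$ and $\int_{Q_1}\Phi\,dx\le\mathcal E$. The following hold with constants that also depend on $\mathcal E$.
\begin{enumerate}
\item $|u|\le C$ in $Q_{7/8}$.
\item Let $s\ge2$ and $M\ge1$. If $|Du|\le M$ in $Q_{2\rho}(y)\subset Q_{3/4}$, then $|D'u|\le C_s(M/\rho)^{b/s}$ in $Q_\rho(y)$, where $b=b(n,q)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z:=\max\{|u|,1\}$ and $I_\beta(r):=\int_{Q_r}\phi(z)z^\beta\,dx$ for $\beta\ge0$. The means of $u$ over horizontal slices are bounded by $c\int_{Q_1}|Du|\,dx$. Poincar\'e's inequality for $\phi(x_n,\cdot)$ on each slice therefore gives $I_0(1)\le C$.

Test the equation with $uz^\beta\eta^q$, and use $\eta^{q-1}g(t)\le g(\eta t)$ and Young's inequality. For $\frac12\le r'<r\le1$ we get
\[
\int_{Q_{r'}}(\Phi+\phi(z))z^\beta\,dx\lesssim(r-r')^{-q}I_\beta(r)=:N.
\]
Let $f:=\phi(z)z^\beta$. Each of $f$, $|D'f|$, $z^{\beta+1}$ and $|D_nz^{\beta+1}|$ is at most $c(\beta+1)(\Phi+\phi(z))z^\beta$. The Sobolev inequalities in $x'$ and in $x_n$ give
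\[
\int_{-r'}^{r'}\|f(\cdot,t)\|_{L^{\frac{n-1}{n-2}}(Q'_{r'})}\,dt+\sup_{|t|<r'}\int_{Q'_{r'}}z(x',t)^{\beta+1}\,dx'\lesssim(\beta+1)N,
\]
where the exponent is $\infty$ if $n=2$. By H\"older's inequality on each slice,
\[
I_{\beta'}(r')\lesssim\big((\beta+1)(r-r')^{-q}I_\beta(r)\big)^{\frac n{n-1}},\qquad\beta'+1=\tfrac n{n-1}(\beta+1).
\]
Moser's iteration, starting from $\beta=0$, gives $\sup_{Q_{7/8}}z\lesssim I_0(1)$.

(2) Now let $w:=D_ku$ with $k<n$, and $z:=\max\{|w|,1\}$. Testing \eqref{diff} with $wz^\beta\eta^2$ and using $\mu_uw^2\le\Phi$, we obtain
\begin{equation}\label{tang}
\int\mu_uz^\beta|Dw|^2\eta^2\,dx\lesssim(\beta+1)\int\Phi z^\beta(\eta^2+|D\eta|^2)\,dx.
\end{equation}
Next, as in \cite{LU68}, test \eqref{maineq} with $uz^{\beta+1}\eta^2$, where $\eta$ is supported in $Q_{7/8}$. We have $g_u|Dw|\le\Phi+\mu_u|Dw|^2$ and $g_uz^{\beta+1}\le\Phi z^\beta+L$. So (1) and \eqref{tang} yield
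\[
\int\Phi z^{\beta+1}\eta^2\,dx\le C_\beta\int(\Phi z^\beta+1)(\eta^2+|D\eta|^2)\,dx.
\]
By induction, $\int_{Q_{3/4}}\Phi z^s\,dx\le C_s$ for every $s$. Since $\Phi\gtrsim1$ where $z>1$, also $\|z\|_{L^s(Q_{3/4})}\le C_s$.

In $Q_{2\rho}(y)$ we have $\Phi\lesssim M^q$, and $\mu_u\gtrsim M^{-1}$ where $z>1$. For $\eta$ supported in this cube and all $\gamma\ge2$, \eqref{tang} thus gives
\[
\int|Dz^{\gamma/2}|^2\eta^2\,dx\lesssim\gamma^3M^{q+1}\int z^\gamma(\eta^2+|D\eta|^2)\,dx.
\]
Moser's iteration, starting from $\gamma=s$, gives $\sup_{Q_\rho(y)}z\le C_s(M/\rho)^{b/s}\|z\|_{L^s(Q_{2\rho}(y))}$.
\end{proof}

The next lemma controls the normal derivative. It is the main step towards Theorem~\ref{thm:layer}.

\begin{lemma}\label{lem:flux}
Let $\gamma:=\frac{p-1}{4(q-1)}$. There is $M_0$, depending on $n,p,q,L$ and $\sigma(\cdot)$, with the following property. If $M\ge M_0$ and
\[
|Du|\le M\quad\text{and}\quad|u|+|D'u|\le M^\gamma\qquad\text{in }Q_1,
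\]
then $|Du(0)|\le M/2$.
\end{lemma}

\begin{proof}
Throughout, $M$ is large. Put $m:=M^\gamma$ and $\lambda:=m^{2(q-1)}=M^{(p-1)/2}$. If $|V(0)|<3\lambda$, then \eqref{vertical} gives $|Du(0)|\lesssim M^{1/2}$, and we are done. Otherwise we may assume that $V(0)\ge3\lambda$, after replacing $u$ by $-u$ and $A$ by $-A(x,-\xi)$ if necessary. Then
\[
G:=\min\{\max\{V/\lambda,1\},3\}
\]
satisfies $G(0)=3$. We derive a contradiction.

\emph{Step 1: $G$ has small mean oscillation.} Let $H:=\mu_u|DD'u|^2+\Phi$, so that $|DV|^2\lesssim\mu_uH$ by \eqref{DV}. Let $\hat\mu:=\mu_u$ where $|Du|\ge1$, and $\hat\mu:=1$ elsewhere. Testing \eqref{maineq} with $u\psi^2$ gives $\int\Phi\psi^2\lesssim m\int g_u|\psi||D\psi|$. With Young's inequality and \eqref{cacc}, this yields
\begin{equation}\label{H}
\int H\psi^2\,dx\lesssim m^2\int\hat\mu|D\psi|^2\,dx+\int\psi^2\,dx.
\end{equation}
We take $\psi=\eta\zeta$, where $\eta$ is a cut-off function and $\zeta:=\min\{1,\lambda/|V|\}^{1/2}$.

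On $\{|V|>\lambda\}$ we have $|Du|\gtrsim m^2$, so $|V|\approx g_u$ by \eqref{vertical}. There
\[
\hat\mu|D\zeta|^2\lesssim\zeta^2\mu_u^2H/g_u^2\lesssim m^{-4}\zeta^2H,
\]
while $D\zeta=0$ a.e.\ elsewhere. Hence the term with $D\zeta$ in \eqref{H} can be absorbed. Furthermore, $\hat\mu\zeta^2\lesssim\lambda m^{-2}$ everywhere. Indeed, if $|Du|\le m^2$, then $\hat\mu\lesssim m^{2(q-2)}=\lambda m^{-2}$. If $|Du|>m^2$, then $\mu_u\zeta^2\le\mu_u\lambda/|V|\approx\lambda/|Du|$. We conclude that
\[
\rho^2\fint_{Q_\rho(y)}H\zeta^2\,dx\lesssim\lambda\quad\text{for all }Q_\rho(y)\subset Q_{1/2}.
\]
On $\{\lambda<V<3\lambda\}$ we have $\zeta\approx1$ and $|DG|^2\lesssim\lambda^{-1}m^{-2}H$. On $\{|V|>\lambda\}$ we have $H\zeta^2\gtrsim\lambda|Du|\gtrsim\lambda m^2$. Therefore
\begin{equation}\label{bmo}
\|G\|_{\mathrm{BMO}(Q_{1/2})}\lesssim m^{-1}\qquad\text{and}\qquad(G)_{Q_{1/2}}-1\lesssim m^{-2}.
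\end{equation}

By continuity there is $r<\frac12$ with $(G)_{Q_r}=2$. For a constant $\kappa\in(0,\frac12)$ to be fixed independently of $M$, set
\[
S:=\{|G-2|>\kappa\},\qquad s(\rho):=|S\cap Q_\rho|/|Q_\rho|.
\]
By \eqref{bmo}, the mean of $G$ changes by at most $c/m$ when the radius is halved. This and the John--Nirenberg inequality give, for some $c_1>0$,
\begin{equation}\label{tiny}
r+s(r)\lesssim e^{-c_1\kappa m}.
\end{equation}

\emph{Step 2: splicing.} Let $A^0(t,\xi):=A(0',t,\xi)$, and define $P(t)$ by $P'=0$ and $A^0_n(t,P(t))=2\lambda$. Then $g(t,|P|)\approx\lambda$, so $m^2\lesssim|P|\lesssim M^{1/2}$. Let $\sigma=\sigma(\epsilon_*)$ be given by \eqref{UC}, with $\epsilon_*$ from Lemma~\ref{lem:linear}. Let $\Pi_t$ be the projection onto the closed ball with centre $P(t)$ and radius $\sigma|P(t)|$. Define
\[
a_0:=D_\xi A^0(t,P),\qquad\mu_0:=\mu(t,|P|),\qquad B(t,\xi):=A^0(t,\Pi_t\xi)+a_0(t)(\xi-\Pi_t\xi).
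\]
Then $B(t,\xi)-a_0\xi=A^0(t,\Pi_t\xi)-a_0\Pi_t\xi$ is $\epsilon_*\mu_0$-Lipschitz. So Lemma~\ref{lem:linear}(2) applies with $K=M^b$. Here and below, $b\ge1$ denotes exponents that depend only on $n,p,q$, and constants are absorbed into $M^b$.

If $x\in Q_{2r}\setminus S$, then $|V-2\lambda|\le\kappa\lambda$ and $g_u\approx\lambda$, so $|Du|\approx|P|$. By \eqref{TL} and \eqref{inverse},
\[
|Du-P|\lesssim m+(\kappa+r)\lambda/\mu_0\lesssim(m^{-1}+\kappa+r)|P|.
\]
We fix $\kappa$ to be a small multiple of $\sigma$, so that $|Du-P|\le\sigma|P|$ at such points. Consequently
\[
|B(x_n,Du)-A(x,Du)|\le M^b(\chi_S+|x|)\quad\text{in }Q_{2r}.
\]
For $\rho\le2r$ set
\[
\tilde U:=(D'u,B_n(x_n,Du)),\qquad X(\rho):=E(\tilde U,\rho)^2+s(\rho)+\rho\le M^b.
\]
The solution $v\in u+W_0^{1,2}(Q_{\rho/2})$ of $\div B(x_n,Dv)=0$ satisfies
\[
\fint_{Q_{\rho/2}}|Du-Dv|^2\,dx\le M^b\big(s(\rho/2)+\rho^2\big).
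\]
Lemma~\ref{lem:linear}(2) and the bound $s(\delta\rho)\le\delta^{-n}s(\rho/2)$ now give, for all $\delta\le\frac12$,
\begin{equation}\label{X}
X(\delta\rho)\le M^b\delta^{1/2}X(\rho)+M^b\delta^{-n}\big(s(\rho/2)+\rho^2\big).
\end{equation}

\emph{Step 3: $X$ controls the oscillation of $G$.} Let $k<n$, $w:=D_ku$, $\bar w:=(w)_{Q_\rho}$ and $F:=A(x,Du)$. Let $\eta$ be a smooth cut-off function between $Q_{\rho/2}$ and $Q_\rho$. Testing \eqref{diff} with $(w-\bar w)\eta^2$ gives
\[
\int\mu_u|Dw|^2\eta^2\,dx\lesssim\int\Phi\eta^2\,dx+\Big|\int(w-\bar w)D_kF\cdot D\eta^2\,dx\Big|.
\]
Since $\mu_u$ may be large where $Du$ is small, we split $F=F^1+F^2$ with $F^1:=\Xi(Du)F$. Here $\Xi$ is smooth, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Then $|D_kF^i|\lesssim\mu_u|Dw|+g_u$ and
\[
(w-\bar w)D_kF=(w-\bar w)D_kF^2+wD_kF^1-\bar wD_kF^1.
\]
We use Young's inequality on the first two terms and integrate by parts in the third:
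\begin{multline*}
\int\mu_u|Dw|^2\eta^2\,dx\lesssim\int_{Q_\rho}\Phi\,dx+\rho^{-2}\int_{Q_\rho\cap\{|Du|\ge1\}}\mu_u|w-\bar w|^2\,dx\\
+\rho^{-2}\int_{Q_\rho\cap\{|Du|\le2\}}(\mu_uw^2+|\bar w|)\,dx.
\end{multline*}
On $\{|Du|\le2\}$ we have $\mu_uw^2\lesssim1$ and $G=1$, so this set lies in $S$. Hence $\rho^2\fint_{Q_{\rho/2}}H\,dx\le M^bX(\rho)$. Since $|DG|^2\lesssim H$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{G}
\Big(\fint_{Q_{\rho/2}}|G-(G)_{Q_{\rho/2}}|^{2+\frac2n}\,dx\Big)^{\frac n{n+1}}\le M^bX(\rho).
\end{equation}
From now on $b$ is fixed so that all of the above holds. By Chebyshev's inequality,
\begin{equation}\label{gain}
s(\rho/2)+\rho^2\le M^{3b}X(\rho)^{1+\frac1n}\quad\text{if }|(G)_{Q_{\rho/2}}-2|\le\tfrac\kappa2.
\end{equation}

\emph{Step 4: iteration.} Put
\[
l:=n(4nb+4b+1),\qquad\delta_0:=M^{-2(l+2b+1)},\qquad\delta:=M^{-4b},\qquad\rho_j:=2\delta^j\delta_0r,
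\]
and $G_j:=(G)_{Q_{\rho_j/2}}$. Since $m$ is a positive power of $M$, the right-hand side of \eqref{tiny} decays faster than every power of $M$. So \eqref{X}, with $\rho=2r$ and $\delta_0$ in place of $\delta$, gives $X(\rho_0)\le M^{-l}$. By \eqref{bmo}, $|G_0-2|\le cm^{-1}\log M\le\frac\kappa4$.

We claim that $X(\rho_j)\le2^{-j}M^{-l}$ and $|G_j-2|\le\frac\kappa2$ for all $j$. Suppose that this holds up to $j$. Then \eqref{X} and \eqref{gain} give
\[
X(\rho_{j+1})\le\big(M^{-b}+M^{4nb+4b-l/n}\big)X(\rho_j)\le\tfrac12X(\rho_j).
\]
By \eqref{G}, $|G_{i+1}-G_i|\le(\delta^{-n}M^bX(\rho_i))^{1/2}\le2^{-i/2}M^{-1}$ for $i\le j$. The sum of these terms is at most $\frac\kappa4$, which proves the claim. Letting $j\to\infty$, we get $G(0)\le2+\frac\kappa2<3$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:layer}
If $\int_{Q_1}\Phi\,dx\le\mathcal E$, then $\sup_{Q_{1/2}}|Du|\le C(n,p,q,L,\sigma(\cdot),\mathcal E)$.
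\end{proposition}

\begin{proof}
We may assume that $(u)_{Q_1}=0$. Let $f(t):=\sup_{Q_t}|Du|$, $\frac12\le s<t\le\frac34$, $\rho:=\frac{t-s}2$ and $y\in Q_s$. Set $M:=f(t)+K\rho^{-2/\gamma}$ with $K\ge M_0$, so that $\rho^{-1}\le M^{\gamma/2}$. We use Lemma~\ref{lem:tang}, with the integrability exponent $4b/\gamma$ in part (2). It gives
\[
\rho^{-1}|u|+|D'u|\le CM^{\gamma/2}\le M^\gamma\quad\text{in }Q_\rho(y),
\]
provided that $K$ is large. Lemma~\ref{lem:flux}, applied to $u(y+\rho x)/\rho$, shows that $|Du(y)|\le M/2$. Thus $f(s)\le\frac12f(t)+C(t-s)^{-2/\gamma}$, and we conclude by \eqref{absorb}.
\end{proof}

\section{Continuity of the tangential gradient and the flux}

In the next two results $A$ is regular and $u$ is a solution in $Q_1$.

\begin{lemma}\label{lem:cont}
Suppose that $A$ has Orlicz growth, or that it has layered growth and satisfies \eqref{TL} and \eqref{UC}. For $\epsilon\in(0,1)$ there are $\vartheta>0$ and $\rho_0\in(0,\frac12]$, depending only on $\epsilon$ and the structural data, with the following property. If $|Du|\le1$ in $Q_1$ and $\Theta(0,1)\le\vartheta$, then \eqref{small} holds. In particular,
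\[
|U(0)-(U)_{Q_\rho}|\le5\epsilon\quad\text{for all }\rho\le\rho_0.
\]
\end{lemma}

\begin{proof}
Let $r\le\frac12$ and $\bar A:=\bar A_{Q_r}$. Let $v\in u+W^{1,q}_0(Q_r)$ solve $\div\bar A(x_n,Dv)=0$, and put $W:=(D'v,\bar A_n(x_n,Dv))$. Testing with $u-v$ gives $\fint_{Q_r}\phi(|Dv|)\,dx\lesssim1$. By Proposition~\ref{prop:lam} or \ref{prop:layer}, $|Dv|\le C$ in $Q_{r/2}$. Lemma~\ref{lem:vmo} then provides $\delta_1\le\frac12$, independent of $r$, with $E(W,\delta_1r)\le\frac\nu2$.

Testing both equations with $u-v$ and using H\"older's inequality, we get
\[
\fint_{Q_r}\mu(|Du|+|Dv|)|Du-Dv|^2\,dx\lesssim\fint_{Q_r}\ttheta\,|Du-Dv|\,dx\lesssim\theta(0,r)^{2/p'}.
\]
In $Q_{r/2}$ the integrand on the left is at least $C^{-1}|Du-Dv|^q$, and $|U-W|\le C(\ttheta+|Du-Dv|^{p-1})$ by \eqref{biholder}. Also $\theta(0,r)\lesssim\vartheta$ by \eqref{sum}. Hence
\[
E(U,\delta_1r)\le\tfrac\nu2+C\delta_1^{-n/2}\vartheta^\kappa
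\]
for some $\kappa=\kappa(p,q)>0$. We take $\rho_0:=\delta_1/2$ and $\vartheta\le\nu$ small.
\end{proof}

\begin{proposition}\label{prop:final}
Let $A$ have Orlicz growth, and let a frame be assigned to every point of $Q_1$, the standard one to the origin. There are $\vartheta_0=\vartheta_0(n,p,q,L)>0$ and $\vartheta_1=\vartheta_1(n,p,q,L,\beta)>0$ such that the following hold.
\begin{enumerate}
\item If $\Theta(x,r)\le\vartheta_0$ whenever $Q_r(x)\subset Q_1$, then $\sup_{Q_{1/2}}|Du|\lesssim\int_{Q_1}|Du|\,dx$.
\item If $\theta(x,r)\le\vartheta_1r^\beta$ whenever $Q_r(x)\subset Q_1$, $g(1)=1$, and $|Du|\le1$ in $Q_1$, then $E(U,\rho)\le c\rho^\alpha$ for $\rho\le1$. Here $c$ and $\alpha>0$ depend on $n,p,q,L,\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), repeat the proof of Proposition~\ref{prop:lam} with Lemma~\ref{lem:cont} in place of Lemma~\ref{lem:vmo}. For $x\in Q_s$, the cube $Q_{(t-s)/\sqrt n}(x)$ is now taken in the frame of $x$. It is still contained in $Q_t$.

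We turn to (2). By (1) and \eqref{biholder}, we can fix $\epsilon$ so that $\fint_{Q_\rho}|U|\,dx\le3\epsilon$ implies $|Du|\le\frac12$ in $Q_{\rho/2}$. For small $\vartheta_1$, Lemma~\ref{lem:cont} applies with this $\epsilon$. There are two cases.

If $|(U)_{Q_{\rho_0}}|\ge2\epsilon$, the recursion in Lemma~\ref{lem:exit} gives $E(U,\rho)\le c\rho^{\alpha_1}$ for all $\rho\le1$ and some $\alpha_1>0$.

Otherwise $\fint_{Q_{\rho_0}}|U|\,dx\le3\epsilon$, so $|Du|\le\frac12$ in $Q_{\rho_1}$, where $\rho_1:=\rho_0/2$. Then $\hat u(x):=2u(\rho_1x)/\rho_1$ and $\hat A(x,\xi):=A(\rho_1x,\xi/2)/g(\frac12)$ again satisfy the assumptions of (2). Since $\max\{\frac12,g(\frac12)\}\le2^{1-p}$, we have $E(U,\rho_1\rho)\le2^{1-p}E(\hat U,\rho)$.

Choose $\alpha\in(0,\alpha_1]$ with $2^{1-p}\le\rho_1^\alpha$, and repeat the rescaling for as long as the second case occurs. After $k$ steps, $E(U,\rho_1^k\rho)\le\rho_1^{k\alpha}E(\hat U_k,\rho)$. The last factor is always bounded, and it is at most $c\rho^\alpha$ once the first case occurs. This proves (2).
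\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
Take the approximations of Lemma~\ref{lem:approx} in $Q=Q_{2r}$. By part (3) of that lemma, Proposition~\ref{prop:final}(1) applies to $u_i$ after scaling, if $r\le R_0$ and $i$ is large. Letting $i\to\infty$ gives the gradient estimate. Moreover, the $Du_i$ are uniformly bounded in $Q_r$. Hence, in any frame, the corresponding quantities $U_i$ converge to $U$ in $L^2(Q_r)$.

Suppose that the frame is the standard one everywhere, and let $\epsilon\in(0,1)$. Choose $R\le r/2$ so that $\Theta^{(i)}(x,R)\le\vartheta$ for all $x\in Q_{r/2}$ and all large $i$. We apply Lemma~\ref{lem:cont} in $Q_R(x)$, after normalizing the gradient, and let $i\to\infty$. This gives
\[
|(U)_{Q_\rho(x)}-(U)_{Q_{\rho'}(x)}|\le C\epsilon\quad\text{for }x\in Q_{r/2}\text{ and }\rho,\rho'\le\rho_0R,
\]
with $C$ independent of $\epsilon$. So the continuous functions $x\mapsto(U)_{Q_\rho(x)}$ converge uniformly as $\rho\to0$, and $U$ has a continuous representative.

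Finally, let $\omega(r)\le Kr^\beta$, with arbitrary frames. Suppose that $g(1)=1$ and that $|Du|\le1$ in a ball $B_R(x)\subset\Omega$ with $R\le1$. In a cube about $x$ whose size is a small multiple of $R$, the approximations have gradients bounded by a constant and satisfy the condition on $\theta$ in Proposition~\ref{prop:final}(2). Passing to the limit, we obtain, in the frame of $x$,
\begin{equation}\label{campanato}
E(U,Q_\rho(x))\le c(\rho/R)^\alpha\quad\text{for }\rho\le R/\sqrt n,
\end{equation}
where $c$ also depends on $K$ and $\beta$. For a constant frame, Campanato's theorem gives $U\in C^{0,\alpha}_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Constants may depend on $\beta$ and $J$. By Example~\ref{eg:comp}, Theorem~\ref{thm:dini} and a covering argument, $\|Du\|_{L^\infty(Q_{3/2})}\lesssim\int_{Q_2}|Du|\,dx$. We normalize so that $|Du|\le1$ in $Q_{3/2}$ and $g(1)=1$.

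For $x\in\Omega_j\cap Q_1$ let $d(x):=\min\{1,|x_n-h_{i(x)}(x')|\}$. In the ball $B_{d(x)/c}(x)$ the nonlinearity is H\"older continuous, so \eqref{campanato} holds there with a constant frame. By Campanato's theorem and \eqref{biholder}, $Du$ is continuous near $x$ and
\begin{equation}\label{interior}
|Du(x)-Du(y)|\lesssim\big(|x-y|/d(x)\big)^{\alpha'}
\end{equation}
for some $\alpha'=\alpha'(n,p,q,L,\beta)>0$. Since $|Du|\le1$, this holds for all $y\in\Omega_j\cap Q_1$.

For a unit vector $e$ let
\[
U^e:=Du-(Du\cdot e)e+(A(\cdot,Du)\cdot e)e.
\]
This is $U$ in a frame with last axis $e$, and $|U^e-U^{e'}|\lesssim|e-e'|$. Now use \eqref{campanato} with the frames of Example~\ref{eg:comp}. Summing over dyadic radii, we get, for small $\rho$,
\begin{equation}\label{point}
\fint_{B_\rho(x)}|U^{e(x)}(z)-U^{e(x)}(x)|\,dz\lesssim\rho^\alpha.
\end{equation}

Let $x,y\in\Omega_j\cap Q_1$. We may assume that $\rho:=|x-y|$ is small. If $d(x)\ge\rho^{1/2}$, then \eqref{interior} gives the claim. Otherwise $|h_{i(x)}(x')-h_{i(y)}(x')|\lesssim\rho^{1/2}$, so $|e(x)-e(y)|\lesssim\rho^{\beta/(2+2\beta)}$ by \eqref{slopes}. Using \eqref{point} in $B_\rho(x)$ and in $B_{2\rho}(y)\supset B_\rho(x)$, we find that
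\[
|U^{e(x)}(x)-U^{e(x)}(y)|\lesssim\rho^\alpha+\rho^{\beta/(2+2\beta)}.
\]
Since $A=A^j$ at both points, replacing $A(y,Du(y))$ by $A(x,Du(y))$ in $U^{e(x)}(y)$ costs at most $c\rho^\beta$. Then \eqref{biholder}, in the frame of $x$, gives
\[
|Du(x)-Du(y)|^{q-1}\lesssim\rho^\alpha+\rho^{\beta/(2+2\beta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Let $Q_{2r}\Subset\Omega$ with $r\le\frac12$, and take the approximations of Lemma~\ref{lem:approx}. Their energies are bounded, and they satisfy \eqref{TL} and \eqref{UC} uniformly. By Proposition~\ref{prop:layer}, $|Du_i|\le\Lambda$ in $Q_r$, with $\Lambda\ge1$ independent of $i$. Hence $|Du|\le\Lambda$ in $Q_r$ and $U_i\to U$ in $L^2(Q_r)$.

By \eqref{TL}, $\Theta^{(i)}(x,R)\lesssim R$. So Lemma~\ref{lem:cont} applies to $u_i/\Lambda$ in all sufficiently small cubes, with constants that depend on $\Lambda$ but not on $i$. The continuity of $U$ follows as in the second paragraph of the proof of Theorem~\ref{thm:dini}.
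\end{proof}

\begin{thebibliography}{99}

\bibitem{AF94} E. Acerbi and N. Fusco, \emph{A transmission problem in the calculus of variations}, Calc. Var. Partial Differential Equations 2 (1994), 1--16.

\bibitem{AM01} E. Acerbi and G. Mingione, \emph{Regularity results for a class of functionals with non-standard growth}, Arch. Ration. Mech. Anal. 156 (2001), 121--140.

\bibitem{ABD26} D. Adamadze, A. Kh. Balci and L. Diening, \emph{Variable exponent regularity via Muckenhoupt condition}, arXiv:2608.12095.

\bibitem{ADKO26} D. Adamadze, L. Diening, T. Kopaliani and J. Ok, \emph{Double phase meets Muckenhoupt}, arXiv:2601.20736.

\bibitem{BK16} S.-S. Byun and Y. Kim, \emph{Elliptic equations with measurable nonlinearities in nonsmooth domains}, Adv. Math. 288 (2016), 152--200.

\bibitem{BK18} S.-S. Byun and Y. Kim, \emph{Riesz potential estimates for parabolic equations with measurable nonlinearities}, Int. Math. Res. Not. IMRN (2018), 6737--6779.

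\bibitem{CKV86} M. Chipot, D. Kinderlehrer and G. Vergara Caffarelli, \emph{Smoothness of linear laminates}, Arch. Ration. Mech. Anal. 96 (1986), 81--96.

\bibitem{CM15} M. Colombo and G. Mingione, \emph{Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. 215 (2015), 443--496.

\bibitem{DM25} C. De Filippis and G. Mingione, \emph{The sharp growth rate in nonuniformly elliptic Schauder theory}, Duke Math. J. 174 (2025); arXiv:2401.07160.

\bibitem{DiB83} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{DE08} L. Diening and F. Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. 20 (2008), 523--556.

\bibitem{Don12} H. Dong, \emph{Gradient estimates for parabolic and elliptic systems from linear laminates}, Arch. Ration. Mech. Anal. 205 (2012), 119--149.

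\bibitem{DX19} H. Dong and L. Xu, \emph{Gradient estimates for divergence form elliptic systems arising from composite material}, SIAM J. Math. Anal. 51 (2019), 2444--2478.

\bibitem{Giu03} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{HLO25} P. H\"ast\"o, M. Lee and J. Ok, \emph{Mean oscillation conditions for nonlinear equation and regularity results}, arXiv preprint, April 2025.

\bibitem{HO22} P. H\"ast\"o and J. Ok, \emph{Regularity theory for non-autonomous partial differential equations without Uhlenbeck structure}, Arch. Ration. Mech. Anal. 245 (2022), 1401--1436.

\bibitem{JMV09} T. Jin, V. Maz'ya and J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009), 773--778.

\bibitem{Kim18} Y. Kim, \emph{Gradient estimates for elliptic equations with measurable nonlinearities}, J. Math. Pures Appl. 114 (2018), 118--145.

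\bibitem{KS23} Y. Kim and P. Shin, \emph{Gradient type estimates for linear elliptic systems from composite materials}, J. Korean Math. Soc. 60 (2023), 635--682.

\bibitem{KM14} T. Kuusi and G. Mingione, \emph{A nonlinear Stein theorem}, Calc. Var. Partial Differential Equations 51 (2014), 45--86.

\bibitem{LU68} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{LO26} S. Lee and J. Ok, \emph{Gradient continuity for $p$-Laplacian obstacle problems under mean oscillation conditions}, arXiv:2607.07018.

\bibitem{LN03} Y. Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{LV00} Y. Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

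\bibitem{Mey63} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{NS19} S. Neukamm and M. Sch\"affner, \emph{Lipschitz estimates and existence of correctors for nonlinearly elastic, periodic composites subject to small strains}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1807.09109.

\bibitem{Oh26} J. Oh, \emph{Gradient regularity without gap conditions for parabolic double phase systems with coefficients depending only on time}, arXiv:2611.13529.

\bibitem{XZ25} L. Xu and Y. Zhao, \emph{Gradient continuity estimates for elliptic equations of singular $p$-Laplace type with measure data}, arXiv:2507.15029.

\bibitem{Zhi95} V. V. Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. 3 (1995), 249--269.

\end{thebibliography}

\end{document}
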